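\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Leb}{\mathrm{Leb}}
\begin{document}

\title{Poisson Hypothesis for Information Networks:\\
the Exact Domain of Validity,\\ and Networks without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the basin of attraction of every non-empty fixed point of the
non-linear Markov process of Rybko and Shlosman, for all non-lattice service
times. When the variance is finite, the process relaxes to the state predicted
by the Poisson Hypothesis if and only if the initial residual service time $R$
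satisfies $t\,\Pp(R>t)\to0$. We then prove the Poisson Hypothesis for
stationary networks, open or closed, with no symmetry. If the routing
probabilities are small and the loads stay away from $0$ and $1$, then all but
a vanishing fraction of the nodes behave as independent $M/GI/1$ queues. Finite
variance suffices for reversible routing, and slightly more suffices in
general.

MSC-class: 60K25 (Primary), 82C20, 60J25 (Secondary)
\end{abstract}

\section{Introduction}

Kleinrock's Poisson Hypothesis (PH) \cite{K} is a rule for computing the
equilibrium of a large queueing network. One solves the balance equations for
the mean flows, and then treats each node as an isolated server with a Poisson
input of the rate found. The rule is expected to become exact when every node
collects its input from many others, each supplying a small share.

Rybko and Shlosman \cite{RS1} studied the closed network on the complete graph.
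As the graph grows, a single node comes to follow a non-linear Markov process
(NMP): a queue whose Poisson input has the same rate as its output. The main
theorem of \cite{RS1} says that this rate relaxes to the predicted constant.
It requires a service time with a smooth positive density, a regular hazard
rate and $2+\delta$ moments, and an initial residual service time $R$ with
$\E R<\infty$. The extension to other graphs is posed there as a problem.

We prove two results.

\begin{itemize}
\item For the NMP we remove all the regularity conditions and give a necessary
and sufficient condition for relaxation to each positive rate
(Theorem \ref{T1}). In particular, the predicted rate is reached exactly when
$t\,\Pp(R>t)\to0$, provided the service time has finite variance. If the
variance is infinite, the rate always tends to zero.

\item For the finite networks themselves we prove PH in the stationary regime,
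for general routing matrices with small entries (Theorem \ref{T2}). Neither
symmetry nor expansion of the graph is assumed. One example is the simple
random walk routing on any connected regular graphs of growing degree, with
any non-lattice service time of finite variance.
\end{itemize}

The first result follows from a formula for the mean queue which is visibly
monotone in the input, combined with a maximum principle. The second does not
use any limiting dynamics. We show that no node can hold fewer customers, on
average, than PH predicts, and that a node holding just the predicted number
has a Poisson input. In a closed network the total number of customers is
known, so everything reduces to a lower bound on the throughput. That bound is
the main work of the paper.

\medskip

We turn to earlier work. The convergence to the NMP on finite time intervals is
due to Karpelevich and Rybko \cite{KR}, and constant service times were treated
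by Stolyar \cite{St}. Initial states with no relaxation were constructed in
\cite{RS2}. The results closest to Theorem \ref{T2} are those of Pirogov,
Rybko, Shlosman and Vladimirov \cite{PRSV}, who prove the stationary PH on the
complete graph, and of \cite{RS3}, on networks made of large groups of
exchangeable servers. Both assume smoothness and $2+\delta$ moments, as in
\cite{RS1}. With several classes of customers and exponential service, PH holds
for mean-field networks at low load but can fail at high load; see \cite{RSV}.
Our networks have one class.

Several of our tools are borrowed. The inequality in Lemma \ref{rigid}, with
its proof by convexity, is Rolski's \cite{Ro}; we also need its case of
equality. The auxiliary chain of Section \ref{gen} is a product-form network
with batch movements, as in Henderson and Taylor \cite{HT}. The summation over
scales in that section, and the moment condition it needs, come from Martin's
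work on greedy lattice animals \cite{Ma}. Our maximum principle is a relative
of the Choquet--Deny argument in renewal theory, and of the lemma on
approaching a stationary point in \cite{RS1}.

\medskip

Sections \ref{not} and \ref{facts} contain the notation and the known facts we
use, and Section \ref{main} states the results. Theorem \ref{T1} is proved in
Sections \ref{func} and \ref{relax}. Section \ref{reduce} reduces Theorem
\ref{T2} to two estimates. The one for closed networks is proved in Sections
\ref{slow}--\ref{gen}, the easier reversible case coming first. The one for
open networks is deduced in Section \ref{open}. Section \ref{con} lists what
remains open.

\section{Notation}\label{not}

\textbf{Server.} Customers are served in order of arrival. The service times
are independent copies of a variable $\eta>0$ with finite mean, and
$S_m=\eta_1+\dots+\eta_m$. We call $\eta$ \emph{non-lattice} if it is not
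concentrated on any set $h\mathbb Z$. A configuration of the server consists of
the queue length, including the customer in service, and the residual service
time (zero for an idle server). A state is a probability law on configurations.
For $c\,\E\eta<1$ let $\nu_c$ be the stationary state under Poisson input of
rate $c$. Its mean queue is
\[
\varphi(c)=c\,\E\eta+\frac{c^2\,\E\eta^2}{2(1-c\,\E\eta)} .
\]
We put $\varphi(0)=0$, and $\varphi(c)=\infty$ if $c\,\E\eta\ge1$.

\textbf{Flows.} The queue length $Q(t)$ is right-continuous. The arrivals $A$,
the departures $D$ and other measures on the line are identified with their
distribution functions, so $A(t)=A(0,t]$. We write $Q^v(t)\le Q(t)$ for the
queue obtained by keeping only the customers who arrive after time $v$. The two
queues coincide from the first moment, not before $v$, at which $Q$ vanishes.
The number of departures in an interval of length $s$ is stochastically at most
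$\#\{m\ge0:S_m\le s\}$. Thus all its moments are bounded in terms of $s$,
whatever the input.

\textbf{The NMP.} Let $\nu$ be the law of the initial configuration $(Q(0),R)$,
with $\rho=\E Q(0)\in(0,\infty)$. The NMP is the queue with an independent
Poisson input whose intensity measure $\Lambda$ on $(0,\infty)$ satisfies
\[
\Lambda(t)=\E D(t),\quad\text{or equivalently}\quad \E Q(t)=\rho,\qquad t\ge0 .
\]
Its state at time $t$ is $\mu_t$. It \emph{relaxes to $c$} if
$\Lambda(t,t+s]\to cs$ as $t\to\infty$, for every $s>0$.

There is exactly one such $\Lambda$. Indeed, let two intensities agree up to
time $t$, with distribution functions differing by at most $a$ on $[t,t+h]$.
Either input can be coupled to lag behind the other one supplemented by a
Poisson$(a)$ batch at time $t$. The batch only delays the other customers, so
it adds at most $a\,\Pp(\eta\le h)$ to $\E D$ on $[t,t+h]$. For small $h$ the
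map $\Lambda\mapsto\E D$ is therefore a contraction on successive intervals of
length $h$.

\textbf{Networks.} A network has $M$ servers, with service times $\eta^{(j)}$
and corresponding functions $\varphi_j$. A customer served at $i$ goes to $j$
with probability $p_{ij}$. We put $P=(p_{ij})$ and $\varepsilon=\max p_{ij}$.
Vectors are rows, inequalities between them are coordinatewise, and
$\Sigma(x)=\sum_jx_j$.

In an \emph{open} network node $j$ also receives an external Poisson flow of
rate $\alpha_j$, and $P$ is substochastic with spectral radius less than one.
In a \emph{closed} network there are $N$ customers, $\alpha=0$, and $P$ is
stochastic and irreducible. The \emph{predicted rates} $\lambda$ are defined by
\[
\lambda=\alpha+\lambda P\quad\text{(open)},\qquad
\lambda=\lambda P,\quad\sum_j\varphi_j(\lambda_j)=N\quad\text{(closed)}.
\]

\section{Some known facts}\label{facts}

\begin{enumerate}
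\item[F1.] (Monotonicity; see \cite{BF}.) Attach to each node a sequence of
service times and a sequence of destinations, to be used in order. If customers
enter the network later or not at all, or if services are lengthened or
interrupted, then no service is completed earlier.

\item[F2.] An open network with $\lambda_j\E\eta^{(j)}<1$ for all $j$ is
positive Harris recurrent \cite{Da}. A closed network has at least one
stationary regime, by the Krylov--Bogolyubov argument: the time averages are
tight, and the completion times depend continuously on the initial residual
times. We will not need uniqueness.

\item[F3.] (Fuk--Nagaev inequality, in its maximal form; see \cite{Na}.) If
$\E\eta^2<\infty$, then for all $C_1,\gamma>0$ there is $C$ such that for
$L\ge1$
\[
\Pp\Big(\max_{k\le C_1L}|S_k-k\E\eta|>\gamma L\Big)
\le CL\,\Pp(\eta>L/C)+CL^{-3}.
\]
In particular, this probability is $o(1/L)$.

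\item[F4.] (\cite{Fe}, V.4a.) If $\eta$ is non-lattice, the distance from $x$
to the additive semigroup generated by its support tends to zero as
$x\to\infty$.
\end{enumerate}

\section{Main results}\label{main}

\begin{theorem}\label{T1}
Let $\eta$ be non-lattice with $\E\eta=1$. Consider the NMP with any initial
state of mean queue $\rho\in(0,\infty)$.

(a) Every sequence of times tending to infinity has a subsequence along which
$\Lambda(t+\cdot)\to c\,\Leb$ vaguely and $\mu_t\to\nu_c$ weakly, for some $c$
with $\varphi(c)\le\rho$. In particular, if $\E\eta^2=\infty$, the process
relaxes to $0$.

(b) Let $\E\eta^2<\infty$ and $0<c<1$. The process relaxes to $c$, and
$\mu_t\to\nu_c$, if and only if
\begin{equation}\label{crit}
J_c(t):=\int_{(1-c)t}^{t}\Pp(R>s)\,ds\longrightarrow\rho-\varphi(c)
\qquad(t\to\infty).
\end{equation}
In particular, it relaxes to the root of $\varphi(c)=\rho$ if and only if
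$t\,\Pp(R>t)\to0$.
\end{theorem}

The last assertion holds because
\begin{equation}\label{J}
ct\,\Pp(R>t)\le J_c(t)\le ct\,\Pp(R>(1-c)t).
\end{equation}
Under the conditions of \cite{RS1} the measure $\Lambda$ has a Lipschitz
density, as is shown there. Relaxation then means pointwise convergence of the
rate, so Theorem \ref{T1} contains the main theorem of \cite{RS1}. It also
describes the borderline case: if $t\,\Pp(R>t)\to a<\infty$, the process
relaxes to the root of
\[
\varphi(c)+a\log\frac1{1-c}=\rho .
\]

\begin{theorem}\label{T2}
Consider a sequence of open or closed networks, each in a stationary regime.
Let the service times be taken from a fixed finite list of non-lattice laws with
finite variance. Suppose that $\varepsilon\to0$, and that for a fixed
$\kappa>0$ and all nodes
\begin{equation}\label{load}
\lambda_j\ge\kappa,\qquad\lambda_j\E\eta^{(j)}\le1-\kappa .
\end{equation}
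Suppose also that one of the following conditions holds:

(R) $\lambda_ip_{ij}=\lambda_jp_{ji}$ for all $i,j$;

(M) $\int_0^\infty\Pp(\eta>x)^{1/2}dx<\infty$ for every law in the list.

\noindent Then
\begin{equation}\label{means}
\frac1M\sum_j\big|\E Q_j-\varphi_j(\lambda_j)\big|\to0 .
\end{equation}
Moreover, there are sets $\mathcal G$ of nodes, with $|\mathcal G|/M\to1$,
having the following property. For fixed $k$, let $j_1,\dots,j_k\in\mathcal G$
be distinct nodes with fixed service laws and with $\lambda_{j_l}\to c_l$. Then
their arrival processes, departure processes and configurations at time $0$
converge jointly in law to those of $k$ independent stationary $M/GI/1$ queues
with rates $c_l$.
\end{theorem}

Condition (M) follows from a finite moment of order $2+\delta$. If the
stationary regime is invariant under a transitive group of symmetries,
$\mathcal G$ can be taken to contain all the nodes.

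The two basic conditions on $\eta$ cannot be dropped, even on the complete
graph. For a lattice law the closed network has a stationary regime in which
all arrivals lie on one randomly shifted lattice. For infinite variance and
bounded $N/M$ the stationary flow through a node tends to zero, by Proposition
\ref{reduction} below.

\section{The mean queue functional}\label{func}

Let $\Pi$ be a Poisson process of unit rate, independent of the sums $S_m$. For
a non-decreasing function $f\ge0$ on $(0,\infty)$ put
\[
\cN(f)=\E\max_{m\ge1}\big(\Pi(f(S_m))-m+1\big).
\]

\begin{lemma}\label{formula}
(i) Let an initially empty server have Poisson input of intensity $\Lambda$.
Then $Q(t)$ has the law of the above maximum with $f(u)=\Lambda(t-u,t]$.

(ii) $\cN$ is monotone, $\cN(f+a)=\cN(f)+a$ for constants $a\geq0$, and
$\cN(u\mapsto cu)=\varphi(c)$.

(iii) If $f\ge g$ and $\cN(f)=\cN(g)<\infty$, then $f(\eta)=g(\eta)$ almost
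surely.
\end{lemma}

\begin{proof}
Number the customers backwards from time $t$. We have $Q(t)\ge k$ iff customer
$k$ is still present. By Lindley's recursion this happens iff, for some
$m\ge1$, customer $k+m-1$ arrived less than $\eta_k+\dots+\eta_{k+m-1}$ time
units ago. The probability of this event is
$\Pp(\exists m:\Pi(f(S_m))\ge k+m-1)$. This proves (i), and (ii) follows.

For (iii), condition on a sequence $(S_m)$ with $f(S_1)>g(S_1)$. Choose $k$
such that the maximum for $g$ is at most $k-1$ with positive probability.
Delete the first $k$ points of $\Pi$ and insert a uniform point in
$(g(S_1),f(S_1)]$. The new law is absolutely continuous with respect to the old
one. On the event considered, the maximum for $g$ is now $0$, and that for $f$
is at least $1$. So $\Pp(f(\eta)>g(\eta))>0$ would give $\cN(f)>\cN(g)$.
\end{proof}

\section{Monotonicity $\Longrightarrow$ relaxation}\label{relax}

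In this section $\E\eta=1$ and $\Lambda$ is the intensity of the NMP, extended
by zero to negative times.

\subsection{A priori estimates}

Fix $c_1<1$ with $\varphi(c_1)>\rho$.

\begin{lemma}\label{apriori}
There is $C$ such that $\Lambda(s,t]\le c_1(t-s)+C$ for all $s<t$. Moreover,
\begin{equation}\label{forget}
\lim_{T\to\infty}\limsup_{t\to\infty}
\Pp\big(Q>0\text{ throughout }[t-T,t]\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $T$ with $\cN(u\mapsto c_1\min(u,T))>\rho$. Since $\E Q^0(t)\le\rho$,
for every $t\ge T$ there is $u\in(0,T]$ with $\Lambda(t-u,t]<c_1u$. Hence the
upper semicontinuous function $\Lambda(x)-c_1x$ attains its maximum over
$[s,t]$, $s\geq0$, within distance $T$ of $s$. As $\Lambda(s,s+T]=\E D(s,s+T]$
is bounded, the first claim follows.

If the server is busy throughout $[t-T,t]$, then either the work arriving in
$[t-u,t]$ exceeds $u$ for some $u\ge T$, or the initial work plus the work
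arriving in $(0,t]$ exceeds $t$. The work arriving in $[t-u,t]$ is dominated,
simultaneously for all $u$, by $S_{\Pi(c_1u+C)}$. So (\ref{forget}) follows
from the strong law of large numbers.
\end{proof}

Let $\Omega$ be the set of vague limit points of $\Lambda(t+\cdot)$ as
$t\to\infty$. It is a compact, shift-invariant set of measures on $\mathbb R$,
and they obey the linear bound of Lemma \ref{apriori}. For $\Gamma\in\Omega$
put $f_t(u)=\Gamma(t-u,t]$ and $f_{t-}(u)=\Gamma[t-u,t)$.

\begin{lemma}\label{const}
For $\Gamma\in\Omega$ there is $b(\Gamma)\le\rho$ such that
$\cN(f_t)=\cN(f_{t-})=b(\Gamma)$ for all $t$.
\end{lemma}

\begin{proof}
Let $v<s<t$. The increments of $Q$ and $Q^v$ over $(s,t]$ have second moments
bounded in terms of $t-s$. They agree unless $Q>0$ throughout $[v,s]$. Since
$\E Q$ is constant,
\[
|\E Q^v(t)-\E Q^v(s)|\le C_{t-s}\,\Pp\big(Q>0\text{ throughout }[v,s]\big)^{1/2}.
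\]
Shift $v,s,t$ along the sequence defining $\Gamma$. If they avoid a countable
set, the two expectations converge to $\cN(f_t\wedge\Gamma(v,t])$ and
$\cN(f_s\wedge\Gamma(v,s])$. Letting $v\to-\infty$ and using (\ref{forget}), we
get $\cN(f_t)=\cN(f_s)\le\rho$.

For arbitrary $t$, the functions $f_t$ and $f_{t-}$ are the pointwise limits of
$f_{t'}$ as $t'\downarrow t$ and $t'\uparrow t$. For $t'$ in a bounded set we
have $f_{t'}\le f_s+\mathrm{const}$, so dominated convergence applies.
\end{proof}

\subsection{All limit points are fixed points}

We prove Theorem \ref{T1}(a). Fix a value $b$ taken by $b(\cdot)$, and let
$c_b=\sup\{c:\varphi(c)\le b\}$. By Fatou's lemma the shift-invariant set
$\Omega_b=\{\Gamma\in\Omega:b(\Gamma)\le b\}$ is compact. Fix $s>0$, and let
$\Gamma$ maximize the upper semicontinuous function $\Gamma[0,s]$ over
$\Omega_b$. Call the maximum $a$. For $u>0$ we have
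\[
\Gamma[-u,0)+\Gamma[0,s]=\Gamma[-u,s-u]+\Gamma(s-u,s],
\]
so
\[
f_s(u)-f_{0-}(u)=a-\Gamma[-u,s-u]\ge0 .
\]
By Lemmas \ref{const} and \ref{formula}(iii), $\Gamma[-\eta,s-\eta]=a$ almost
surely. By semicontinuity, $\Gamma[-u,s-u]=a$ for all $u$ in the support of
$\eta$. Iterating, we get the same for all $u$ in the semigroup generated by
the support.

Let $\Gamma'\in\Omega_b$ be a limit point of $\Gamma(-k+\cdot)$ as
$k\to\infty$. By F4, $\Gamma'[t,t+s]=a$ for every $t$. So the function
$\Gamma'(t)-at/s$ is periodic. At a point $t$ where it is maximal,
$\Gamma'(t-u,t]\ge au/s$ for all $u$. Hence $\varphi(a/s)\le b$, that is,
$a\le c_bs$.

Since $s$ was arbitrary, every $\Gamma$ with $b(\Gamma)=b$ satisfies
$\Gamma\le c_b\Leb$. If $\E\eta^2=\infty$, then $c_b=0$. Otherwise
$\varphi(c_b)=b=\cN(f_t)$ for all $t$, and Lemma \ref{formula}(iii) gives
$\Gamma=c_b\Leb$. Finally, by (\ref{forget}) the configuration at time $t$ is
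determined, with high probability, by the customers arriving in a bounded
window. So the convergence of the intensities implies that of the states.

\subsection{End of the proof}

Let $\E\eta^2<\infty$. If the server never became idle, it would complete
$K(t)=\#\{m\ge0:R+S_m\le t\}$ services by time $t$. Put
$Y(t)=(Q(0)+A(t)-K(t))_+$ when $Q(0)>0$, and $Y(t)=0$ otherwise. Lindley's
recursion gives $Q=\max(Q^0,Y)$. By Lemmas \ref{formula} and \ref{apriori}, the
variables $Q^0(t)$ are uniformly integrable and $\Pp(Y(t)>0)\to0$. Therefore
\begin{equation}\label{split}
\rho=\E Q^0(t)+\E Y(t)+o(1).
\end{equation}
Along a sequence on which $\Lambda(t+\cdot)\to c\,\Leb$ we have
$\E Q^0(t)\to\varphi(c)$, by dominated convergence. In view of part (a),
\begin{equation}\label{iff}
\text{the process relaxes to }c\iff\E Y(t)\to\rho-\varphi(c).
\end{equation}

Write $c_1=1-3d$ and $\theta=\theta(t)=\Lambda(t)/t$. We claim that
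\begin{equation}\label{Y}
\E Y(t)=J_{\theta}(t)+o\big(1+t\,\Pp(R>dt)\big).
\end{equation}
On $\{R\le dt\}$ we use
\[
Y\le\big(Q(0)-\tfrac d2t\big)_++\big(A(t)-(c_1+\tfrac d2)t\big)_+
+\big((1-2d)t-K(t)\big)_+ .
\]
Each term contributes $o(1)$, the last one by F3. On $\{R>dt\}$ we replace
$Q(0)$, $A(t)$, $K(t)$ by $0$, $\theta t$, $(t-R)_+$. By the law of large
numbers in $L^1$, the error is $o(1)+o(t)\Pp(R>dt)$. For large $t$ the
resulting variable $(\theta t-(t-R)_+)_+$ vanishes on $\{R\le dt\}$, and its
mean is $J_\theta(t)$. This proves (\ref{Y}).

Suppose that the process relaxes to $c>0$. Then $\theta\to c$. Since
$\rho\ge\E Y(t)\ge\theta t\,\Pp(R>t)$, the function $t\,\Pp(R>t)$ is bounded.
Hence $J_\theta-J_c\to0$, and (\ref{iff}), (\ref{Y}) give (\ref{crit}).

Conversely, assume (\ref{crit}). Then $t\,\Pp(R>t)$ is bounded by (\ref{J}),
and (\ref{split}), (\ref{Y}) give
\begin{equation}\label{balance}
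\E Q^0(t)-\varphi(c)=J_c(t)-J_{\theta}(t)+o(1).
\end{equation}
Suppose $\limsup\theta>c'>c$. Then $\Lambda(t)-c't$ attains record maxima at
arbitrarily late times. At these times $\Lambda(t-u,t]\ge c'u$ for all
$u\le t$. So the left side of (\ref{balance}) is at least
$\varphi(c')-\varphi(c)-o(1)$, while the right side is at most $o(1)$. This is
impossible.

Suppose $\liminf\theta<c'<c$. Then $\Lambda(t)-c't$ is unbounded below. Along a
sequence of times at which it is within $o(1)$ of its running infimum, we have
$\Lambda(t-u,t]\le c'u+o(1)$ uniformly in $u$. This contradicts
(\ref{balance}) in the same way. Thus $\theta\to c$, and (\ref{Y}), (\ref{iff})
finish the proof of Theorem \ref{T1}.

\section{Mean queues $\Longrightarrow$ Poisson Hypothesis}\label{reduce}

By (\ref{load}), the column sums $\sum_ip_{ij}\le\lambda_j/\kappa$ and the
rates $\alpha_j$ are bounded. We first show that the input of a few nodes is
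nearly Poisson with a random intensity, on which these nodes have no influence.

\begin{lemma}\label{cavity}
Let $J$ be a set of nodes, $\varepsilon'=\max_{i\notin J,j\in J}p_{ij}$, and
$\Lambda_j^J=\alpha_j\Leb+\sum_{i\notin J}p_{ij}D_i$. Start the network in any
configuration. On $(0,T]$ one can construct random measures $\tilde\Lambda_j$
and point processes $\tilde A_j$, $j\in J$, such that:

(i) given $\tilde\Lambda$, the $\tilde A_j$ are independent Poisson processes
with intensities $\tilde\Lambda_j$;

(ii) $(\tilde\Lambda,\tilde A)$ is independent of the new service times and the
destinations drawn in $J$;

(iii) $\E\|\tilde\Lambda_j-\Lambda_j^J\|_{TV}\le C\varepsilon'$, and with
probability at least $1-C\varepsilon'$ each $\tilde A_j$ is the flow entering
$j$ from outside $J$.

\noindent Here $C$ depends only on $T$, $|J|$, the service laws and the bound
on the column sums.
\end{lemma}

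\begin{proof}
We may assume $|J|\varepsilon'<1$. Give each service at a node $i\notin J$ an
\emph{ordinary destination}, drawn from the routing law conditioned to avoid
$J$. Independently, with probability $p_{ij}$, give it a \emph{flag} which
sends the customer to $j\in J$ instead. For services in $J$ the ordinary
destination is the true one. The \emph{cut network} uses the same data, but has
no nodes in $J$ and ignores the flags. Let $\tilde D_i$ be its departures, and
put $\tilde\Lambda_j=\alpha_j\Leb+\sum_{i\notin J}p_{ij}\tilde D_i$.

The flags are independent of the cut network. Replace the flag indicators of
each of its departures by independent Poisson$(p_{ij})$ variables, optimally
coupled, and add the external flows. This defines $\tilde A$, with properties
(i) and (ii). The replacement changes something with probability at most
$\sum_i(\sum_{j\in J}p_{ij})^2\,\E\tilde D_i(T)\le C\varepsilon'$.

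It remains to compare the two networks. Declare the nodes of $J$
\emph{infected} at time $0$. Call a service \emph{tainted} if it has not
started before its node is infected. The ordinary destination of a service
becomes infected when the service is first completed in either network,
provided the service is flagged, tainted, or located in $J$. Untainted services
outside $J$ run identically in the two networks.

The mean number of untainted services which cause an infection by time $T$ is
bounded, since each is either an initial service in $J$ or a flagged departure
of the cut network. A completion causing an infection has at most two direct
tainted successors: the next service at its node, and the first tainted service
at its ordinary destination. Each successor ends at least one fresh service
time later. So the mean number of tainted services completed by time $T$ is at
most
\[
C\sum_{g\ge1}2^ge^{sT}\big(\max_j\E e^{-s\eta^{(j)}}\big)^g,
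\]
which is finite for large $s$. Each of these services changes $\Lambda^J_j$ by
at most $2\varepsilon'$ in total variation, and is flagged with probability at
most $|J|\varepsilon'$. This proves (iii).
\end{proof}

\begin{lemma}\label{rigid}
Let $\Lambda$ be a stationary random measure on $\mathbb R$ of intensity
$c\in(0,\infty)$, and let $f(u)=\Lambda(-u,0]$. Then $\E\cN(f)\ge\varphi(c)$.
If $\eta$ is non-lattice and $\E\cN(f)=\varphi(c)<\infty$, then
$\Lambda=c\,\Leb$ almost surely.
\end{lemma}

\begin{proof}
The quantity $\E\cN(f)$ is the mean of the minimal stationary queue whose input
is Poisson with the random intensity $\Lambda$. On $\{\Lambda\ne0\}$ let
$t(y)$, $y\in\mathbb R$, be the generalized inverse of the distribution
function of $\Lambda$. The arrivals are the images under $t(\cdot)$ of a unit
Poisson process. Let $\Pp^0$ be the law of the function $a(x)=t(y)-t(y-x)$
under the probability measure
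$c^{-1}\mathbf 1\{0<y\le\Lambda(1)\}\,dy\,d\Pp$. Little's law gives
\[
\E\cN(f)=c\,\E\,\E^0\max_{l\ge0}\big(S_{l+1}-a(x_l)\big),
\qquad c\,\E^0a(x)=x\,\Pp(\Lambda\ne0).
\]
Here $x_0=0$, and $x_1<x_2<\dots$ is an independent unit Poisson process. The
maximum in the first formula is the sojourn time of a typical customer. The
second formula holds because the intervals $[t(y-x),t(y))$ cover each moment
for a set of $y$ of measure $x$. Jensen's inequality for $\E^0$ now yields
\[
\E\cN(f)\ge c\,\E\max_{l\geq0}(S_{l+1}-x_l/c)=\varphi(c).
\]

Suppose that equality holds and the value is finite. Let $l^*$ be the a.s.\
unique maximizer of $S_{l+1}-x_l/c$. Then $\Pp(\Lambda\ne0)=1$, and $l^*$
almost surely maximizes $S_{l+1}-a(x_l)$ too. Given $\eta_2=s$ and $x_1=x$, the
event $l^*=0$ has positive probability if $x>cs$, and the event $l^*=1$ has
positive probability if $x<cs$. Compare the terms $l=0$ and $l=1$. For almost
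every value $s$ of $\eta$ we find that, $\Pp^0$-almost surely,
\[
a(x)\le s\ \text{ for }x<cs,\qquad a(x)\ge s\ \text{ for }x>cs .
\]
A monotone function is continuous almost everywhere, so $t(y)-t(y-cs)=s$ for
almost all $y$. Thus $\Lambda$ has period $s$, with mass $cs$ per period. The
periods of $\Lambda$ form a closed group, which almost surely contains the
support of $\eta$. This group is therefore $\mathbb R$.
\end{proof}

\begin{proposition}\label{reduction}
Consider stationary networks with $\varepsilon\to0$, bounded column sums and
external rates, and service laws from a finite list. Let $j_1,\dots,j_k$ be
distinct nodes with fixed service laws, whose mean flows tend to
$c_1,\dots,c_k>0$. Then $\liminf\E Q_{j_l}\ge\varphi_{j_l}(c_l)$. If the laws
are non-lattice and $\E Q_{j_l}\to\varphi_{j_l}(c_l)<\infty$ for every $l$,
these nodes converge to independent stationary $M/GI/1$ queues, in the sense of
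Theorem \ref{T2}.
\end{proposition}

\begin{proof}
Let $J=\{j_1,\dots,j_k\}$. The flows inside $J$ have vanishing rate. The
stationary measures $\Lambda_j^J$ have bounded second moments on bounded
intervals. So along a subsequence they converge jointly in law to stationary
measures with intensities $c_l$. Apply Lemma \ref{cavity} on $(-T,T]$. It shows
that the queues $Q_j^{-T}$ converge to queues with conditionally independent
Poisson inputs, directed by the limiting measures. By stationarity, the limit
has no arrival or departure at any given moment. Since $Q_j\ge Q_j^{-T}$, the
first claim follows from Fatou's lemma and Lemma \ref{rigid} as $T\to\infty$.

In the case of equality, the limiting measures are $c_l\Leb$ by Lemma
\ref{rigid}. Hence the limits of the $Q_j^{-T}$ are independent $M/GI/1$ queues
started empty. For large $m$ and any $T>m$, each of them vanishes with high
probability at one of the times $-1,\dots,-m$. At these times
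$\limsup\E(Q_j-Q_j^{-T})$ tends to zero as $T\to\infty$. So with high
probability $Q_j$ also vanishes at one of them, and coincides with $Q_j^{-T}$
afterwards.
\end{proof}

In a stationary open network the vector of mean flows is $\lambda$. In a closed
one it is $\theta\lambda$ for some scalar $\theta$. We will prove that, under
the conditions of Theorem \ref{T2},
\begin{align}
&\liminf\theta\ge1&&\text{for closed networks,}\label{goalc}\\
&\limsup\frac1M\sum_j\big(\E Q_j-\varphi_j(\lambda_j)\big)\le0
&&\text{for open networks.}\label{goalo}
\end{align}
This suffices. In both cases Proposition \ref{reduction}, applied along
subsequences, then gives
$\liminf\min_j(\E Q_j-\varphi_j(\lambda_j))\ge0$. In a closed network the sum
in (\ref{goalo}) is zero. So (\ref{means}) follows in both cases. We take for
$\mathcal G$ the nodes whose term in (\ref{means}) is at most the square root
of the average, and apply Proposition \ref{reduction} again.

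\section{The slowed-down network}\label{slow}

\subsection{Discrete time and controls}

Consider closed networks, put $n_i=\varphi_i(\lambda_i)$, and fix
$\beta\in(0,1)$. Round all service times up to multiples of a small $\tau$, and
take $\tau$ as the unit of time. Put $c=\beta\tau\lambda$. Let $m_i$ and
$\tilde\varphi_i$ be the mean and the function $\varphi$ of the rounded law at
$i$, and let $\bar F$ be the largest of the tails of the rounded laws. By
(\ref{load}) we can fix $\tau$, and then $c_*,\gamma\in(0,1)$, such that in all
our networks
\begin{equation}\label{margin}
c_*\le c_i\le1,\qquad c_i+4\gamma\le1/m_i,\qquad
\tilde\varphi_i(c_i)+5c_i\le n_i .
\end{equation}
Note that $cP=c$ and $\Sigma(n)=N$. Let $C_0-1$ be a bound on the column sums.

The constants $C$ below depend only on the data fixed so far. A large integer
$T$ will be chosen afterwards. The symbol $o(1)$ refers to $\varepsilon\to0$
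with $T$ fixed, and is uniform in the nodes, the times and the controls.

Time is now integer, and $\Delta x(t)=x(t)-x(t-1)$. Let $\cF_t$ be the history
up to time $t$. A service time is revealed when the customer arrives, and a
destination when the customer departs. We allow a node to be \emph{paused}
during the slot $(t-1,t]$, by an $\cF_{t-1}$-measurable decision. Put
\[
\Lambda(t)=D(t)P,\qquad X(t)=A(t)-\Lambda(t).
\]
Then $\Lambda$ is predictable and $X$ is a martingale. Each node emits at most
one customer per slot. So, given $\cF_{t-1}$, the variable $\Delta A_i(t)$ is a
sum of independent Bernoulli variables with means at most $\varepsilon$, and
with total mean $\Delta\Lambda_i(t)\le C_0-1$. Since $D=Q(0)+\Lambda+X-Q$,
\begin{equation}\label{identity}
ct-\Lambda(t)=\big(ct-\Lambda(t)+Q(t)\big)P-\big(Q(0)+X(t)\big)P .
\end{equation}

A \emph{control} consists of a rule for pausing and a predictable
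non-decreasing process $W(t)\in\mathbb R^M$, such that
\begin{equation}\label{cover}
\Delta W_i(t)\ge K:=(C_0+3)T\quad\text{whenever $i$ is paused in }(t-1,t].
\end{equation}
Given a control, define the \emph{lag} and its running maximum by
\[
u(t)=ct-\Lambda(t)-W(t),\qquad\bar u_i(t)=\max_{s\le t}u_i(s).
\]
Note that $\Delta u\le c$.

We will show that, given $\delta>0$, one can choose $T$ so that for all small
$\varepsilon$ and every initial configuration there is a control with
\begin{equation}\label{goal}
\limsup_{t\to\infty}t^{-1}\E\,\Sigma\big(ct-\Lambda(t)\big)\le\delta M .
\end{equation}
By F1, the original network makes at least as many departures as the slowed
one. So (\ref{goal}) and Fatou's lemma give $\theta\ge\beta(1-\delta/c_*)$.
Letting $\delta\to0$ and then $\beta\to1$ proves (\ref{goalc}).

\subsection{The lag at one node}

We use the \emph{scales} $L=2^kT$, $k\ge0$, and the \emph{blocks}
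$(bL,(b+1)L]$. The \emph{range} of a block is
$[(b-2)L,(b+1)L]\cap[0,\infty)$. Node $i$ has a \emph{defect of type 1} in the
block if the oscillation of $X_i$ over the range exceeds $\gamma L$. It has a
\emph{defect of type 2} if it has none of type 1, but some run of consecutive
customers, arriving in the range after its left end, has total service time
exceeding its mean by more than $\gamma L$.

Given the history at the left end of the range, these defects have
probabilities at most
\begin{equation}\label{defect}
Ce^{-L/C}\qquad\text{and}\qquad CL\bar F(L/C)+CL^{-3},
\end{equation}
respectively. The first bound is the exponential martingale inequality. The
second is F3, since without a defect of type 1 at most $CL$ customers arrive in
the range.

\begin{lemma}\label{local}
Let $T$ be large enough. For any control there are random variables $G_i(t)$,
$r_i(t)$, $\sigma_i(t)\le t$, defined for $t\geq T$, and an a.s.\ finite time
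$t_0\ge T$, such that for $t\ge t_0$
\begin{equation}\label{step}
u_i(t)+Q_i(t)-n_i\le\bar u_i(\sigma_i(t))+r_i(t)+G_i(t)-3c_i .
\end{equation}
They have the following properties.

(i) $G(t)$ is a function of the history up to time $t$ and of independent extra
randomness, and $\E[(G(t)P)_j^2\mid\cF_{t-T}]=o(1)$.

(ii) Either $r_i(t)=0$, or $r_i(t)=5L$ for a scale $L$ at which $i$ has a
defect in the block containing $t$. If this defect is of type 2, then
$\sigma_i(t)<t-L$.
\end{lemma}

\begin{proof}
\emph{Construction of $G$.} We drop the index $i$, and shift time so that the
window $(t-T,t]$ becomes $(0,T]$. Put $b_0=0$ and
\[
b_s=\max(b_{s-1},cs)+\Delta\Lambda(s),\qquad
I_s=(b_s-\Delta\Lambda(s),\,b_s].
\]
These intervals are disjoint and predictable. The interval $I_s$ lies to the
right of $cs$, and together they cover $(cT,b_T]$. Also
$b_T=\max_{1\le s\le T}(cs+\Lambda(s-1,T])\le C_0T$. Using the maximizing $s$
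and the monotonicity of $W$, we get
\begin{equation}\label{bT}
u(T)\le\bar u(T)+c-(b_T-cT).
\end{equation}

Represent the customers arriving at time $s$ by independent uniform points of
$I_s$, sorted in order of service and marked by their service times. Fill the
rest of $(0,C_0T]$ with an independent marked unit Poisson process. Call the
result $\Pi$. Let $\hat Q$ be the queue at time $T$ of an initially empty
server which receives each point $x\le cT$ of $\Pi$ at time $x/c$. Let $O$ be
the oscillation of $\Pi(x)-x$ on $[0,C_0T]$. Put
\[
\Xi=\Pi(cT,b_T]-(b_T-cT),\qquad H=\hat Q+2(O-\gamma T)_++\Xi .
\]
Since $\Xi\ge-O$,
\begin{equation}\label{H}
H\ge\max(-\gamma T,\ O-2\gamma T).
\end{equation}
Let $h$ be the mean that $\hat Q+2(O-\gamma T)_+$ would have if $\Pi$ were
exactly Poisson. For large $T$ we have $h\le\tilde\varphi(c)+c$. Define
$G=H-h$.

\emph{Proof of (i).} Condition on the history before the window, and take two
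nodes $i\ne i'$. At step $s$ each of $\Pi_i,\Pi_{i'}$ is extended over its
predictable interval $(b_{s-1},b_s]$. Given the past, the two new pieces are
within total variation distance $C\varepsilon$ of independent marked Poisson
pieces, by the Poisson approximation of Bernoulli variables. Concatenating
exactly Poisson pieces of predictable lengths gives a pair of independent
Poisson processes. So $(\Pi_i,\Pi_{i'})$ is within $CT\varepsilon$ of such a
pair.

The variable $G_i-\Xi_i$ is a function of $\Pi_i$, with fourth moment bounded
in terms of $T$. Hence $\E(G_i-\Xi_i)(G_{i'}-\Xi_{i'})=o(1)$. Next, $\Xi_i$ is
the sum over $s$ of the centred numbers of points in $I_s\cap(cT,\infty)$.
These are martingale differences. A departing customer goes to only one node,
so $\E\Xi_i\Xi_{i'}\le0$, while $\E\Xi_i^2\le CT$. Now (i) follows from
$\sum_ip_{ij}\le C$ and $\sum_ip_{ij}^2\le C\varepsilon$.

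\emph{Proof of (\ref{step}).} By (\ref{margin}) it is enough to show that
\begin{equation}\label{step2}
u(t)+Q(t)\le\bar u(\sigma)+r+H+c .
\end{equation}
We take $\sigma=t$ and $r=0$, except in the third of the following cases.

\emph{Case 1: the node is empty at some time in $[t-T,t]$, and is not paused in
the window.} Then $Q(t)$ is the queue formed by the arrivals in the window.
Those represented by points $x\le cT$ come first. They reach the server
defining $\hat Q$ no earlier than the real server, and in the same order. So
$Q(t)\le\hat Q+\Pi(cT,b_T]$. Adding (\ref{bT}) gives (\ref{step2}).

\emph{Case 2: the node is empty at some time in $[t-T,t]$, and is paused in the
window.} Then $Q(t)\le C_0T+O$, and $u(t)\le u(t-T)+T-K$ by (\ref{cover}). So
$u(t)+Q(t)\le\bar u(t)+O-2T$, and (\ref{H}) applies.

\emph{Case 3: the node was last empty at a time $\sigma<t-T$.} With
$\ell=t-\sigma$ we have
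\begin{equation}\label{busy}
u(t)+Q(t)-u(\sigma)=c\ell+X(\sigma,t]-D(\sigma,t]-W(\sigma,t].
\end{equation}
Let $L$ be the smallest scale with $\max(\ell,X(\sigma,t])\le2L$, and consider
the block of that scale containing $t$. Unless it has a defect of type 1, we
have $X(\sigma,t]\le\gamma L$, and hence $\ell>L$. If the block has a defect,
put $r=5L$. The right side of (\ref{busy}) is then at most
$4L\le r-\gamma T\le r+H$.

If there is no defect, put $r=0$, and let $f$ be the number of pauses in
$(\sigma,t]$. The first $D(\sigma,t]+1$ customers of the busy period have all
arrived, and they need more than $\ell-1-f$ units of service. Therefore
$D(\sigma,t]\ge\ell/m-2-f-\gamma L$. Since $W(\sigma,t]\ge f$, the right side
of (\ref{busy}) is at most $-4\gamma L+2\gamma L+2\le-\gamma T\le H$, provided
$\gamma T\ge2$.

\emph{Case 4: the node has never been empty.} Then (\ref{busy}) holds with
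$\sigma=0$ and with $Q(0)$ added on the right. By the strong laws for $X$ and
for the service times, $u(t)+Q(t)\le-4\gamma t+o(t)$ almost surely as
$t\to\infty$. So (\ref{step2}) holds from some finite time $t_0$ on.
\end{proof}

\section{Throughput: the reversible case}\label{rev}

Assume (R). We use no pauses and take $W=0$. The matrix $P$ is self-adjoint for
$\langle x,y\rangle=\sum_jx_jy_j/c_j$. Put
$\mathcal E(x)=\langle x,x(I-P)^{-1}\rangle\ge0$, where the inverse is taken on
$c^\perp=\{\Sigma(x)=0\}$ and extended by zero. By (\ref{identity}), the vector
\[
V=(Q(0)+X-n)P+\bar u(I-P)=(\bar u-u)+(u+Q-n-\bar u)P
\]
has the two forms shown, and $\Sigma(V)=0$. Convexity of $\mathcal E$ and the
martingale property give
\begin{equation}\label{energy}
\E\,\mathcal E(V(t))\le\E\,\mathcal E(V(t-1))+\E\,\mathcal E(\Delta X(t)P)
+2\,\E\langle V(t),\Delta\bar u(t)\rangle .
\end{equation}

A departure from $i$ contributes $e_j-e_iP$ to $\Delta X$ with probability
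$p_{ij}$, where the $e_j$ are the coordinate vectors. The vectors
$\sqrt{c_j}\,e_j$ form an orthonormal basis. Summing over the eigenvalues $\mu$
of $P$, we get
\begin{align*}
c_*\,\E\,\mathcal E(\Delta X(t)P)
&\le\sum_{i,j}c_ip_{ij}\,\mathcal E(e_jP-e_iP^2)
=\sum_jc_j\big(\mathcal E(e_jP)-\mathcal E(e_jP^2)\big)\\
&=\sum_{\mu\ne1}\frac{\mu^2-\mu^4}{1-\mu}\le2\operatorname{tr}P^2
\le2\varepsilon M .
\end{align*}

Next, $0\le\Delta\bar u_j\le c_j$, and $\Delta\bar u_j(t)>0$ only if
$\bar u_j(t)=u_j(t)$. In that case $V_j(t)\le N$. If also $t\ge t_0$, then
$V_j(t)\le((r+G)P)_j-3c_j$ by (\ref{step}). So for $t\ge t_0$
\[
\langle V,\Delta\bar u\rangle\le\Sigma(r)+\sum_j|(GP)_j|
-3\,\Sigma(\Delta\bar u).
\]
Sum (\ref{energy}) up to time $t$. The times before $t_0$ contribute $o(t)$ in
expectation. Lemma \ref{local} and (\ref{defect}) give
\[
\limsup_{t\to\infty}\frac{\E\,\Sigma(\bar u(t))}{Mt}
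\le C\sum_L\big(L^2\bar F(L/C)+L^{-2}\big)+o(1),
\]
where the sum runs over the scales. The variances are finite, so this sum tends
to zero as $T\to\infty$. This proves (\ref{goal}).

\section{Throughput: the general case}\label{gen}

Without reversibility we have no such quadratic form. We first construct a
control which absorbs the routing noise $X$. We then bound the growth of the
lag by a last-passage estimate.

\subsection{Absorbing the routing noise}

\begin{lemma}\label{control}
Fix $T$ and $\delta>0$. If $\varepsilon$ is small enough, then for every
initial configuration there is a control such that
$\E\,\Delta W(t)\le\delta c$ and, for all $t$,
\begin{equation}\label{absorb}
(Q(0)+X(t))P+W(t+1)-W(t)P\ge nP-c .
\end{equation}
\end{lemma}

\begin{proof}
We hide the real routing decisions inside an auxiliary network with an explicit
stationary law, and take conditional expectations. Put $q=c_*/(8K)$, and choose
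$\varrho<1$ with $2(1-\varrho^2)\le\delta q$.

\emph{The stationary law.} Let $y_i$ and $v_i$ be independent, with
$\Pp(y_i=k)=(1-\varrho)\varrho^k$ and with $v_i$ Poisson of mean $\varrho c_i$.
Let $B$ be the vector $\E y$, and put
\[
\mathcal A=\{y\in\mathbb Z_+^M:(y-B)P\ge-qc/2\},\qquad
Z_k=\Pp\big(y\in\mathcal A,\ \Sigma(y+v)=k\big).
\]
Each of the $M$ conditions defining $\mathcal A$ is increasing in $y$. By
Chebyshev's inequality each fails with probability $O(\varepsilon)$. Harris'
inequality therefore gives $\Pp(y\in\mathcal A)\ge e^{-o(M)}$; note that
$M\ge1/\varepsilon$.

The probability that $\Sigma(y+v)$ exceeds $\Sigma(B+c+qc/4)$ is exponentially
small in $M$. So $Z_{k_0}\ge e^{-o(M)}$ for some $k_0\le\Sigma(B+c+qc/4)$.
Since $Z_k\le1$, the inequality $Z_k>Z_{k-1}/\varrho$ cannot hold for each of
the next $\lfloor q\Sigma(c)/4\rfloor$ values of $k$. Hence there is
$k\le\Sigma(B+c+qc/2)$ with $Z_{k-1}\ge\varrho Z_k>0$.

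Let $\pi$ be the law of $(y,v)$ conditioned on $y\in\mathcal A$ and
$\Sigma(y+v)=k$. Then
\begin{equation}\label{Ev}
\E_\pi v=\varrho\,c\,Z_{k-1}/Z_k\ge\varrho^2c .
\end{equation}
Given $z=y+v$, the vector $v$ consists of independent Poisson$(c_i)$ variables
conditioned on the decreasing event $z-v\in\mathcal A$. Shifting the summation
variable in the Poisson weights, we find
\begin{equation}\label{moments}
\E_\pi[v_i\mid z]\le c_i,\qquad
\E_\pi[v_i(v_l-\mathbf 1_{i=l})\mid z]\le c_ic_l .
\end{equation}

\emph{The auxiliary chain.} Draw $(y(0),v(0))$ from $\pi$, independently of the
real network. At each step the particles of $v(t)$ make two independent
$P$-jumps, forming first $v'$ and then $v''$. Then $(y(t+1),v(t+1))$ is drawn
from $\pi$ conditioned on the sum being $y(t)+v''$. Independent $P$-jumps
preserve the Poisson field of mean $\varrho c$ and the number of particles. So
this chain preserves $\pi$.

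\emph{The coupling.} Recall that $\cF_t$ is the history of the real network
only. Put
\[
\bar z(t)=\E[y(t)+v(t)\mid\cF_t],\qquad w(t)=c-\E[v(t)\mid\cF_t].
\]
By (\ref{moments}), $w(t)\geq0$. Pause node $i$ in the slot $(t,t+1]$ iff
$(w(t)P)_i>c_i/2$. If $i$ is not paused, then $\E[v_i'\mid\cF_t]\ge c_i/2$,
while $\E[(v_i')^2\mid\cF_t]\le c_i+c_i^2$ by (\ref{moments}). Therefore
\[
s_i:=\Pp(v_i'\ge1\mid\cF_t)\ge c_i/8\ge q .
\]
Suppose that the real node $i$ completes a service at time $t+1$. This event is
$\cF_t$-measurable, and implies that $i$ is not paused. Toss an independent
coin with success probability $q/s_i$. If it succeeds and $v_i'\ge1$, let one
auxiliary particle at $i$ make its second jump to the destination of the real
customer.

The real destinations are fresh variables, and each is used at most once. So
the law of the auxiliary chain is unchanged. Given $\cF_t$, the new real data
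at time $t+1$ are independent of $y(t)$, $v(t)$, $v'$ and the coins. Hence,
given $\cF_{t+1}$, each real destination has been used with probability exactly
$q$. It follows that
\begin{equation}\label{filter}
\bar z(t+1)=\bar z(t)+w(t)(I-P^2)+q\,\Delta X(t+1).
\end{equation}

\emph{The control.} Put
\[
W(t)=W(0)+q^{-1}\sum_{s<t}w(s)(P+P^2).
\]
At a pause $\Delta W_i\ge c_i/(2q)\ge K$, which is (\ref{cover}). By
(\ref{Ev}), $\E\,\Delta W\le\delta c$. The set $\mathcal A$ is defined by
linear inequalities, so
\[
(\bar z(t)+w(t))P\ge(B+c-qc/2)P .
\]
Substitute the sum of (\ref{filter}) here, and use
$w(t)P\le q\,\Delta W(t+1)$. We obtain
\[
X(t)P+W(t+1)-W(t)P\ge gP+W(0)(I-P),
\]
where $g=q^{-1}(B+c-qc/2-\bar z(0))$. By the choice of $k$,
$\Sigma(g)\ge-\Sigma(c)$. So the vector $(Q(0)+g-n+c)P$ has a non-negative sum.
By irreducibility, every vector with zero sum has the form $W(0)(I-P)$. We can
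thus choose $W(0)$ so that (\ref{absorb}) holds.
\end{proof}

\subsection{A last-passage estimate}

\begin{lemma}\label{lpp}
Let $(\mathcal H_b)$ be a filtration. Let $E_{k,b}\in\mathcal H_{b+1}$,
$0\le k,b<m$, be events with $\Pp(E_{k,b}\mid\mathcal H_{b-2})\le p$. Let $Y$
be the largest $h$ such that $E_{k_1,b_1},\dots,E_{k_h,b_h}$ all occur for some
$b_1>\dots>b_h$ and $k_1\le\dots\le k_h$. Then $\E Y\le24\,m\sqrt p$.
\end{lemma}

\begin{proof}
If $Y>3(h-1)$, there is such a chain of length $h$ with all the $b_l$ congruent
modulo $3$. A given chain of this kind occurs with probability at most $p^h$.
The number of chains is at most
$\binom mh\binom{m+h-1}h\le(2e^2m^2/h^2)^h$. So
$\E Y\le3\sum_{h\ge1}\min(1,2e^2m^2p/h^2)\le6\sqrt2\,e\,m\sqrt p$.
\end{proof}

\subsection{End of the proof for closed networks}

Assume (M), and use the control of Lemma \ref{control}. By (\ref{identity}) and
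(\ref{absorb}),
\[
u(t+1)\le c+\big(ct-\Lambda(t)\big)-W(t+1)\le\big(u(t)+Q(t)-n\big)P+2c .
\]
Call the pair $(j,t)$ \emph{bad} if $(G(t)P)_j>c_j$. Put $U_j=\bar u_j/c_j$ and
$p^*_{ji}=c_ip_{ij}/c_j$. The matrix $P^*=(p^*_{ji})$ is stochastic. Use
$\Delta u\le c$ at bad pairs, and (\ref{step}) at the others. For $t\ge t_0$
this gives
\begin{equation}\label{DP}
U_j(t+1)\le\max\Big\{U_j(t)+\mathbf 1_{(j,t)\text{ bad}},\
\sum_ip^*_{ji}\Big(U_i(\sigma_i(t))+\frac{r_i(t)}{c_i}\Big)\Big\}.
\end{equation}

Let $j=j_0,j_1,\dots$ be a Markov chain with matrix $P^*$, independent of
everything else. A walker follows the maximizing alternative in (\ref{DP})
backwards in time. From $(j_l,s+1)$ it moves either to $(j_l,s)$, earning
$\mathbf 1_{(j_l,s)\text{ bad}}$, or to $(i,\sigma_i(s))$ with $i=j_{l+1}$,
earning $r_i(s)/c_i$. It starts at $(j,t)$ and stops when its time is at most
$t_0$. By (\ref{DP}), $U_j(t)$ is at most $\max_iU_i(t_0)$ plus the total
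earnings averaged over the chain.

Fix the sequence $(j_l)$ and a scale $L$. Let $E_{k,b}$ be the event that one
of the nodes $j_{kL},\dots,j_{(k+1)L}$ has a defect of a given type in the
block $(bL,(b+1)L]$. The time of the walker strictly decreases, while its index
$l$ does not decrease and is at most $t$. So Lemma \ref{lpp} bounds the number
of blocks in which it earns from such defects. Here $m=\lfloor t/L\rfloor+1$,
and $p$ is $L+1$ times the corresponding bound in (\ref{defect}).

By Lemma \ref{local}(ii), defects of type 2 pay at most once per block, and
only if $L\le t$. Defects of type 1 pay at most $L$ times per block. Each
payment is at most $CL$. Bad pairs are treated in the same way at the scale
$T$, with the extra randomness of Lemma \ref{local} included in the filtration.
They pay at most $T$ per block, and $p=o(1)$ by Lemma \ref{local}(i).
Altogether, for $t\geq T$ the mean earnings are at most
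\[
Ct\sum_L\Big(L\,\bar F(L/C)^{1/2}+L^{-1}\Big)+t\cdot o(1).
\]
By (M), the sum over the scales tends to zero as $T\to\infty$.

Choose $T$ large, and then $\varepsilon$ small, so that this bound is at most
$\delta t$. The variable $\max_iU_i(t_0)$ is a.s.\ finite, and
$U_j(t)\le U_j(0)+t$. Hence $\limsup_t\E U_j(t)/t\le\delta$. Since
$ct-\Lambda=u+W$, we get (\ref{goal}) with $2\delta$ in place of $\delta$.
Theorem \ref{T2} is proved for closed networks.

\section{Closed networks $\Longrightarrow$ open networks}\label{open}

It remains to prove (\ref{goalo}). We return to continuous time. Let $p(T)$ be
the mean number of customers at time $T$ in the open network started empty. By
F2 and Fatou's lemma, $\sum_j\E Q_j\le\sup_Tp(T)$. So it is enough to bound
$p(T)$, where $T$ is chosen arbitrarily for each network of the sequence.

\begin{lemma}\label{compare}
Start the open network at time $-T$ in any configuration. Feed it by Poisson
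flows of intensities $\alpha_j\Theta$, where the measure $\Theta$ satisfies
$\Theta(-u,0]\ge u-h$ for all $u\le T$. Then its mean population at time $0$ is
at least $p(T)-h\Sigma(\alpha)$.
\end{lemma}

\begin{proof}
Compare the given input with the input of constant rates $\alpha_j$ on
$(-T,-h]$. Number the customers backwards in both. We can couple the inputs so
that each customer of the second has a partner in the first, with the same
entry node and an arrival time no earlier.

In the first system, move each partner back to the time of its counterpart.
Move all the other customers, including the initial ones, to the remote past.
By F1 this can only reduce the population at time $0$. In the limit the latter
customers leave before time $-T$, and the unused service times and destinations
are again independent with their original laws. We thus obtain the network
started empty and fed on $(-T,-h]$. By F1, restoring the input on $(-h,0]$ adds
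at most $h\Sigma(\alpha)$ to its mean population.
\end{proof}

Fix $h>0$ and $\beta>1$ with $\beta(1-\kappa)<1$. We build a closed network
from $k$ copies of the open one and a \emph{pool} of $kM'$ further nodes. The
pool nodes have a service time $\eta$ from our list. Put
$\lambda_0=1/(2\E\eta)$, and let $M'$ be a fixed integer multiple of $M$ with
$M'\lambda_0\ge\beta\Sigma(\alpha)$.

A customer leaving a copy goes to a uniformly chosen pool node. A customer
leaving a pool node goes to node $j$ of a given copy with probability
$\beta\alpha_j/(kM'\lambda_0)$, and otherwise to a uniformly chosen pool node.
The rates $\beta\lambda_j$ in the copies and $\lambda_0$ in the pool are
invariant. Choose $N$ so that they are the predicted rates, up to rounding. If
(R) holds, then $\alpha_j$ equals the exit flow from $j$, and so the closed
network satisfies (R) as well.

Let $k\to\infty$ along our sequence, as fast as will be needed. Theorem
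\ref{T2} applies to these closed networks. By (\ref{means}), some copy $J$ has
mean population at most $\sum_j\varphi_j(\beta\lambda_j)+o(M)$. For this copy
$\Lambda^J_j=\alpha_j\Theta$, where
\[
\Theta=\frac{\beta}{kM'\lambda_0}\sum_{i\in\text{pool}}D_i .
\]
All but a vanishing fraction of the pairs of pool nodes are asymptotically
independent, and the departure counts have bounded moments. Hence
$\E|\Theta(-h,0]-\beta h|\to0$. By the maximal ergodic inequality, with
probability tending to one,
\[
\Theta(-lh,0]\ge\tfrac12(1+\beta)\,lh\qquad\text{for all integers }l\ge1 .
\]

Apply Lemma \ref{cavity} to $J$ on $(-T,0]$. Its construction gives
$\tilde\Lambda_j=\alpha_j\tilde\Theta$ for a common measure $\tilde\Theta$.
Here $\varepsilon'\le1/k$, and the constant of that lemma does not depend on
$k$. So, if $k$ grows fast enough, $\tilde\Theta$ satisfies the hypothesis of
Lemma \ref{compare} with probability tending to one. The comparison population
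in Lemma \ref{compare} is bounded by a Poisson variable of mean
$T\Sigma(\alpha)$. So for large $k$ the event on which the coupling of Lemma
\ref{cavity} fails contributes $o(1)$ to its mean. Therefore
\[
(1-o(1))\big(p(T)-h\Sigma(\alpha)\big)\le
\sum_j\varphi_j(\beta\lambda_j)+o(M).
\]
Since $\Sigma(\alpha)\le CM$, letting $h\to0$ and $\beta\to1$ gives
(\ref{goalo}). This completes the proof of Theorem \ref{T2}.

\section{Conclusions}\label{con}

For the mean-field process with non-lattice service, the domain of validity of
PH is now known exactly, in terms of both the service time and the initial
state. For stationary networks, PH does not depend on symmetry. The following
questions are not settled here.

\begin{itemize}
\item Can (M) be replaced by finite variance for non-reversible routing? In
last-passage percolation finite variance does not ensure linear growth
\cite{GGN}. This suggests that very long layered networks may be
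counterexamples, but we have not proved it.

\item Does the conclusion of Theorem \ref{T2} hold at every node, with no
exceptional set?

\item For which initial states does a general network approach equilibrium in a
time independent of its size?
\end{itemize}

\end{document}
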